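# Scaling Laws and the Optimal Regulation of AI Supply Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A foundation model provider sells fine-tuning and inference to competing firms, and a regulator wants consumers to benefit. We determine the best policy without assuming functional forms for demand or technology. When quality follows a scaling law, a compute subsidy is strictly dominated by a subsidy to inference. As long as firms break even, the cheapest way to deliver a given consumer surplus *taxes* training at a rate equal to the scaling exponent. This rate does not depend on demand or on the intensity of competition, and the same formula governs regular optima with unequal firms, competing providers and pretraining. We also characterize when competition policy is safe. Price competition benefits consumers in every market if and only if quality is concave in the logarithm of training data, and quality competition does so if and only if it is convex. Finally, under a scaling law, a rebate on additional usage benefits consumers, firms and the provider at once, and requires no knowledge of costs. These results reverse the recommendations obtained when quality is linear in data.

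## 1. Introduction

Governments can intervene at two points in an AI supply chain. They can encourage *training*, by subsidizing compute or by making firms compete on quality. They can also encourage *use*, by subsidizing inference or by making firms compete on price.

Qian, Mehra, and Liu (2026), hereafter QML, compare three of these policies. They find that quality competition always helps consumers, that price competition can hurt them, and that compute subsidies become more attractive as compute gets cheaper. Their model has two firms, linear demand, quadratic costs, and quality that is linear in fine-tuning data.

### 1.1. Scaling Laws

Measured performance is far from linear in data. The reducible loss of a language model falls as a power of training resources, both in pretraining (Kaplan et al. 2020, Hoffmann et al. 2022) and in fine-tuning (Zhang et al. 2024). Each doubling of data therefore buys less than the previous one. With linear quality, each doubling buys twice as much as the previous one. We show that this difference decides which policy is right.

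### 1.2. Motivation and Research Questions

QML's recommendations depend on cost thresholds that a regulator cannot easily measure, and their compute subsidy is not compared with other uses of the same money. Our first question is therefore: *What is the best combination of taxes and subsidies on training and inference, and what must a regulator know to find it?*

Competition policy must usually be chosen without knowing demand or costs. Our second question is: *For which technologies does price or quality competition benefit consumers in every market?*

QML also identify a trade-off between policies that reliably help consumers and policies that can help every participant. Our third question is: *Can a single policy do both?*

### 1.3. Key Findings

First, and most important, we solve for the optimal policy (Proposition 2). Let $\tau$ be the share of tax in the tax-inclusive cost of training, and let $\beta$ be the exponent at which the return to training decays. Provided firms break even, the optimum is

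$$\tau=\beta .$$

The result is global for a broad class of log-concave demand curves and any number of symmetric firms. As a necessary condition, it also holds with unequal firms, general demand systems, competing providers and several training inputs (Proposition 3). QML's model is the case $\beta=-1/2$, where the formula calls for a subsidy. Under a scaling law $\beta\ge0$, and a subsidy is never optimal.

Second, the two competition policies are mirror images, and logarithmic learning is the exact boundary between them (Proposition 1). Under a scaling law, price competition raises consumer surplus and never reduces fine-tuning. Quality competition has no such guarantee.

Third, the trade-off disappears under a scaling law. A rebate on additional usage is always cost-effective and benefits all three parties (Proposition 5).

Section 2 reviews related work, and Sections 3 and 4 set up and solve the model. Sections 5–7 study consumer surplus, profits and falling compute costs. Section 8 concludes. Proofs are in the Appendix.

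## 2. Literature Review

### 2.1. AI Regulation

QML is the closest paper, and we adopt its players, pricing instruments and welfare criterion. Bergemann et al. (2026) derive a provider's optimal token menus. Huang et al. (2026) place scaling laws in an oligopoly of developers and ask when a training subsidy can offset a compute restriction. Irwin et al. (2026) and Faivre and Cen (2026) discuss taxes on tokens and compute as responses to labor displacement and other harms. Our case for taxing training involves no externality, and it yields an explicit rate.

### 2.2. Taxation of Inputs and Innovation

Diamond and Mirrlees (1971) show that inputs should go untaxed when pure profits are absent. Stiglitz and Dasgupta (1971) and Myles (1989) show that untaxed profits and market power can justify input taxes. Our tax works through their mechanism, and we compute it by the primal method of Atkinson and Stiglitz (1972). Spence (1984), Leahy and Neary (1997) and Atallah (2019) study R&D subsidies in oligopoly, the last two together with output subsidies. To our knowledge, the identity between the optimal rate and the scaling exponent is new, as is its independence of demand and market structure.

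### 2.3. Competition and Quality

Dranove and Satterthwaite (1992) show that price transparency can degrade quality, and Vives (2008) studies how competitive pressure affects innovation. Here an upstream firm prices the input that produces quality, which changes the answer. Our comparative statics use revealed-preference arguments in the tradition of Topkis (1978).

## 3. Modeling Framework

There is one provider and there are $n\ge2$ symmetric firms. All quantities are per firm. Section 5.3 treats other market structures.

### 3.1. Foundation Model Provider

The provider posts an inference price $p_I$ and a fine-tuning price $p_F$. Fine-tuning on $V>0$ units of data costs it $C(V)\ge0$, which is continuous and nondecreasing. Any constant cost of inference is netted out of prices.

The resulting quality, measured in willingness to pay, is $q=f(V)$. The *learning curve* $f$ is $C^3$, with $f'>0$ and with $-Vf''/f'$ nonnegative and bounded. Let

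$$b(V)=Vf'(V)$$

be the return to a proportional increase in data. We say that $f$ obeys a **scaling law** if $b$ is nonincreasing, that is, if $f$ is concave in $\ln V$. Power laws $\bar q-AV^{-a}$ and logarithms qualify. QML's curve $f(V)=\alpha+V$ does not.

### 3.2. Firms

Preprocessing data costs a firm $c(V)$, which is $C^1$, convex and nondecreasing, with $c(0)=0$. Firm $i$ earns $(p_i-p_I)d_i-p_FV_i-c(V_i)$. Its demand is

$$d_i=D\big(p_i-q_i+\theta_p(p_i-\bar p_{-i})-\theta_q(q_i-\bar q_{-i})\big),$$

where bars denote rivals' averages. The parameters $\theta_p,\theta_q>0$ measure price and quality competition. QML take $n=2$ and $D(x)=1-x$.

Inverse demand $P=D^{-1}$ is $C^3$ on $(0,\bar d)$, where $\bar d\le\infty$. It satisfies $P'<0$ and $P(d)\to-\infty$ as $d\to\bar d$. Demand is zero above the range of $P$. Define

$$h(d)=-d\,P'(d),\qquad M(d)=h(d)+d\,h'(d).$$

We assume that $h$ and $M$ are nondecreasing. Both properties follow if $d/h(d)$ is concave, which is the case when valuations have a log-concave density. Linear, exponential, logit and probit demand all qualify.

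Consumer surplus at symmetric usage $d$ is $S(d)=\int_0^d h(y)\,\mathrm dy$. It is strictly increasing in $d$, and equals $d^2/2$ in QML's model.

### 3.3. Model Timeline

The provider first posts prices. Firms then choose volumes and prices simultaneously, or stay out and earn zero. Finally, demand is realized. We also cover *QML's timing*, in which two firms with linear demand observe each other's quality before pricing.

## 4. Equilibrium Analysis

### 4.1. Downstream Firms' Decisions

At a symmetric profile, the firms' first-order conditions are

$$p-p_I=\lambda h(d),\qquad p_F+c'(V)=\kappa\,d\,f'(V),\tag{1}$$

where $\lambda=1/(1+\theta_p)$ and $\kappa=(1+\theta_q)\lambda$. QML's timing gives the same equations with

$$\kappa=\frac{\lambda}{1+\lambda}+\frac{(1+2\theta_q)\lambda}{3-\lambda}.\tag{2}$$

A firm's profit is then

$$\pi=d\,[\lambda h(d)-\kappa b(V)]+[Vc'(V)-c(V)].\tag{3}$$

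The second bracket is nonnegative and nondecreasing in $V$.

Payoffs here need not be concave. The next lemma shows that, with a scaling law, a profitable stationary point is nevertheless a global optimum. We apply it to both layers of the chain.

**Lemma 1 (Global Optimality).** *Let $W(d)$ and $Z(H)$ be differentiable and concave in $\ln d$ and $\ln H$, respectively, and let $u>0$. A stationary point of $d\,[W(d)+Z(H)]-uH$ with positive value is the unique global maximizer.*

**Lemma 2 (Equilibrium Decisions of the Firms).** *Under a scaling law and simultaneous timing, a symmetric profile that satisfies (1) and $\kappa b(V)<\lambda h(d)$ is a Nash equilibrium.*

### 4.2. Foundation Model Provider's Decisions

By (1) and $p=P(d)+f(V)$, choosing prices amounts to choosing $(d,V)$. The provider earns

$$\Pi(d,V)=R(d)+d\,z(V)-H(V),\tag{4}$$

where

$$R=d\,(P-\lambda h),\qquad z=f+\kappa b,\qquad H=C+Vc'.$$

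We call $H$ the *training cost* and assume that it is strictly increasing. It consists of compute plus data valued at marginal cost. The function $m=(1-\lambda)h+\lambda M$ is positive and nondecreasing, and

$$R-d\,R'=d\,m,\qquad -d\,R''=m+d\,m'>0.\tag{5}$$

An **equilibrium** is a pair $(d,V)$ with three properties:

- **(E1)** It maximizes $\Pi$, and the maximum is positive.
- **(E2)** It satisfies $\kappa b(V)<\lambda h(d)$.
- **(E3)** The firms' choices form a Nash equilibrium at the prices given by (1).

By (E1), no other prices followed by a symmetric pure equilibrium give the provider more. Condition (E2) says that a firm's gross margin covers its fine-tuning, valued at marginal cost. When $c$ is linear, this just means that firms are profitable. When $c$ is strictly convex it is a stronger requirement, and it excludes some equilibria that QML allow.

Under QML's timing we identify downstream equilibrium with (1) and drop (E3). Our results for this model then hold under both timings, except that the counterexamples in Proposition 1 use simultaneous timing.

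## 5. Consumer Surplus and Policy Implications

### 5.1. Pro-Competitive Policies in Downstream Markets

Fix a learning curve. A *market* specifies all other primitives. A policy *always helps* if, in every market, every equilibrium after the policy has strictly higher consumer surplus than every equilibrium before it.

**Proposition 1 (When Pro-Competitive Policies Are Safe).**

*a. Raising $\theta_p$ always helps if and only if $b$ is nonincreasing.*

*b. Raising $\theta_q$ always helps if and only if $b$ is nondecreasing.*

*When the condition holds, the policy also weakly raises fine-tuning. When it fails, the policy strictly lowers consumer surplus in some market with linear demand.*

Fine-tuning fees are a second channel through which the provider collects downstream margins. By (4), this channel contributes $\kappa\,d\,b(V)$. If $b$ is decreasing, it gives the provider a motive to ration fine-tuning. Price competition weakens that motive and also cuts retail markups, so both effects favor consumers. Quality competition strengthens it. If $b$ is increasing, the motive runs the other way, which explains QML's ranking.

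The counterexamples use nonconvex compute costs, as when capacity comes in blocks. They show that the guarantee fails, without implying that failure is typical.

### 5.2. Compute Subsidies

We now let the regulator act on both activities. A *policy* $(s,\tau)$, with $\tau<1$, pays the provider $s$ per unit of inference and makes it bear $H/(1-\tau)$ in place of $H$. The net outlay is

$$O=s\,d-\frac{\tau}{1-\tau}H .$$

A subsidy covering a fraction $x$ of training cost corresponds to $\tau=-x/(1-x)$. When $C$ is a fixed fraction of $H$, as in QML, a subsidy on $C$ is a subsidy on $H$ at a rescaled rate. We therefore call any $\tau<0$ a compute subsidy.

Assume in this subsection that $H$ is $C^2$ with $H'>0$ and maps onto $(0,\infty)$. Define $Z$ by $Z(H(V))=z(V)$, and let

$$B(H)=HZ'(H),\qquad \beta(H)=-\frac{HB'(H)}{B(H)}.$$

We call $\beta$ the **scaling exponent**. A scaling law is *regular* if $B>0$ and $\beta\ge0$ everywhere. There are three leading cases, each with $H\propto V^\gamma$.

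- If $f=\bar q-AV^{-a}$ and $\kappa a<1$, then $\beta=a/\gamma$. This is the exponent at which loss falls with training cost, and it does not involve $\kappa$.
- If $f$ is logarithmic, then $\beta=0$.
- In QML's model, $\beta=-1/2$.

Suppose that the unregulated market has an equilibrium, with usage $d_0$.

**Lemma 3 (Implementable Outcomes).** *Assume a regular scaling law. For each $d$ and $\tau<1$, exactly one pair $(H,s)$ solves*

$$H=(1-\tau)\,d\,B(H),\qquad s=-R'(d)-Z(H).\tag{6}$$

*A policy has an equilibrium with usage $d$ if and only if it satisfies (6) and the break-even conditions $B<m(d)$ and $\kappa b<\lambda h(d)$. That equilibrium is then unique. For $d\ge d_0$, the admissible rates form an interval $(-\infty,\bar\tau(d))$, with $\bar\tau(d)\ge\bar\tau(d_0)>0$.*

Our main result follows. It compares all policies that have an equilibrium.

**Proposition 2 (Optimal Taxation of Training).** *Assume a regular scaling law.*

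*a. A policy that subsidizes compute and does not lower consumer surplus costs strictly more than the pure inference subsidy that delivers the same consumer surplus.*

*b. Fix a target $S(d)\ge S(d_0)$. Any cheapest policy that delivers it has $\tau=\beta(H)$. If $\beta$ is constant and $\beta<\bar\tau(d)$, there is a unique cheapest policy, and its rate is*
$$\tau=\beta .$$
*If $\beta$ is constant and $\beta\ge\bar\tau(d)$, the outlay falls with $\tau$ over the whole admissible range.*

*c. Let $0<\tau\le\inf\beta$ and $\tau<\bar\tau(d_0)$. Exactly one inference subsidy balances the budget, and the resulting policy strictly raises consumer surplus. If $\beta$ is constant and $\beta<\bar\tau(d_0)$, the balanced policy with $\tau=\beta$ maximizes consumer surplus among all policies with $O\le0$.*

*d. With linear demand, a pure compute subsidy raises consumer surplus by less than $1/(1+\lambda)$ per dollar spent. It is therefore never cost-effective in QML's sense.*

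To see why a tax is optimal, hold usage fixed. The provider's first-order condition then fixes its margin on inference, so its profit is a constant minus its after-tax training bill. Under a scaling law, its demand for training has price elasticity $1/(1+\beta)\le1$. A subsidy therefore shrinks the bill and leaves the provider a larger rent at public expense. A tax recovers rent to first order and distorts training only to second order. The two effects balance at $\tau=\beta$.

The break-even limit is often slack. Take a power law with $\gamma\ge1$ and $\beta\le1/2$. Then $\beta<\bar\tau(d_0)$ whenever fine-tuning absorbs at most three quarters of the downstream gross margin in the unregulated market (see the Appendix).

### 5.3. General Market Structures

The formula does not rely on symmetry or on having a single provider. Consider providers $j$ who simultaneously choose a vector of market actions $y_j$ and training costs $H_l>0$ for $l\in L_j$. Call the supply chain **separable** if two conditions hold. First, the usage $d_i(y)$ of each product and the payoff of each consumer depend only on $y$. Second, provider $j$ earns

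$$R_j(y)+\sum_{i\in I_j}d_i(y)\,[Z_i(H)+s_i]-\sum_{l\in L_j}\frac{H_l}{1-\tau_l}.\tag{7}$$

Here $I_j$ is the set of products built on its model, $Z_i$ depends only on its own training, and all functions are $C^2$.

The model of Section 3 is separable, with $y=d$. So are the following, when consumers care only about quality-adjusted prices.

1. **Unequal firms.** One provider chooses pretraining and sets firm-specific prices. Demand is any smooth system $d(y)$ with $y_i=p_i-q_i$, and firms' simultaneous choices obey their first-order conditions. These conditions give (7), with $R=\sum_i d_i\,(y_i+d_i/\partial_id_i)$ and $Z_i=f_i+V_i\,\partial f_i/\partial V_i$.
2. **Competing chains.** Each provider contracts privately with its own firm, and both take rivals' quality-adjusted prices as given. The same substitution applies chain by chain.
3. **Competing providers with posted prices.** Pretraining adds $Z_j$ to the quality of every product built on model $j$. Any downstream game with a smooth equilibrium follows. That game depends only on $y_j=(p_{I,j}-Z_j,\;p_{F,j})$, and the taxed input is pretraining.

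Holding usage fixed, define

$$G(H)=\sum_i d_iZ_i(H),\qquad G_l=H_l\frac{\partial G}{\partial H_l},\qquad \beta_l=-\frac{\partial}{\partial t}\ln G_l(tH)\Big|_{t=1}.$$

Call an interior equilibrium *regular* if, under every nearby policy, every nearby solution of the providers' first-order conditions is an equilibrium. This holds, for example, when choice sets are compact and each best response is unique and has a negative definite Hessian.

**Proposition 3 (The Tax Formula in General Supply Chains).** *Let the regulator maximize consumer surplus, minus net outlay, plus $\omega\in[0,1]$ times providers' profits. At a regular equilibrium of a separable supply chain, either*

$$\tau_l=(1-\omega)\beta_l\quad\text{for every training input } l,$$

*or some nearby policy has an equilibrium that leaves every consumer's payoff unchanged and strictly raises the regulator's objective.*

Suppose that each $Z_i$ is a constant minus a loss that is homogeneous of degree $-\beta$ in training costs. Then $\beta_l=\beta$ for all $l$, so one rate applies to every firm and every input. For the joint law of Zhang et al. (2024) with linear costs, $\beta$ is the sum of the pretraining and fine-tuning exponents.

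Proposition 3 allows inference subsidies to differ across products. With logarithmic learning, a uniform subsidy suffices and no regularity is needed.

**Proposition 4 (Logarithmic Learning in Arbitrary Downstream Games).** *Let one provider post uniform prices. Let $f_i(V)=\alpha_i+b\ln V$, and let compute and data have constant unit costs common to all firms. Allow any number of unequal firms, any timing, and any demand and consumer payoffs that are unchanged when all prices and qualities rise by the same amount. Then any equilibrium with positive usage and training under $(s,\tau)$, with $\tau\ne0$, can be replicated under $(s+b\ln(1-\tau),\,0)$. Every private payoff is the same, and the outlay is strictly lower.*

In this setting, an inference subsidy reproduces the benefits of a 50% compute subsidy at $\ln2\approx69\%$ of the cost.

### 5.4. Comparing Policies

The table summarizes the results. Its first two rows range over all markets. Its last row assumes power costs, which are quadratic in the first column.

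| | Linear learning (QML) | Logarithmic | Power law |
|---|---|---|---|
| Price competition | Can backfire | Always helps | Always helps |
| Quality competition | Always helps | Always helps | Can backfire |
| Optimal treatment of training | Subsidize one third | Leave alone | Tax at rate $\beta$ |

The one-third rate is Proposition 3 with $\beta=-1/2$ and $\omega=0$. For a sense of scale in the last column, the fitted law of Hoffmann et al. (2022) has reducible loss falling with exponent about $0.15$ in compute. If willingness to pay is linear in loss, the implied pretraining tax is about 15% of the tax-inclusive price.

## 6. Effect of Regulatory Policies on Profits

A tax on training is unlikely to win the provider's support. We now give a policy that every party prefers to the status quo. Its design borrows from discounts on incremental purchases (Willig 1978) and subsidies for incremental surplus (Sappington and Sibley 1988). Such schemes are not automatically Pareto improving when buyers compete with one another (Ordover and Panzar 1980).

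**Proposition 5 (A Guaranteed Win–Win–Win Outcome).** *Assume a scaling law, and start from an equilibrium with usage $d_0$. Pay the provider $s\,(d-d_0)^+$, where $s$ is positive and at most the initial downstream margin $p-p_I$. Every solution of the provider's new problem is an equilibrium. The provider and the firms earn strictly more, and consumer surplus rises by strictly more than the payment.*

The regulator needs to observe only initial usage and the initial margin. Firms gain because usage rises while, under a scaling law, their fine-tuning bill per unit of usage, $\kappa b(V)$, does not.

## 7. Effect of Declining Compute Costs on Profits and Consumer Surplus

QML find that cheaper compute can hurt downstream firms and can turn price competition against consumers. Proposition 1 rules out the second effect under a scaling law. The next result rules out the first.

**Proposition 6 (Impact of Compute Costs).** *Assume a scaling law, and start from an equilibrium. Let compute costs fall from $C$ to $\tilde C\le C$, with $C-\tilde C$ strictly increasing. Every solution of the provider's new problem is an equilibrium. Fine-tuning, consumer surplus and the profits of both layers are weakly higher.*

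For a power law, scaling training costs down also leaves $\beta$ unchanged. The optimal rate thus needs no revision as hardware improves.

## 8. Conclusion

### 8.1. Theoretical Contributions

The curvature of quality in the logarithm of training resources determines how an AI supply chain should be regulated. Its sign decides which form of competition is safe. Its magnitude gives the optimal tax on training, independently of demand and market structure.

### 8.2. Policy Implications

Where scaling laws hold, a regulator concerned with consumers should promote price competition and direct its support to inference. Four qualifications apply.

- **Valuation of quality.** As in QML, all consumers value quality equally, so the distortion of Spence (1975) is absent. The relevant curve is willingness to pay, which benchmark loss need not track.
- **Objective.** The formula ignores spillovers and safety externalities. It also gives no weight to downstream profits, which would push toward a lower tax on fine-tuning or a subsidy.
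- **Instruments.** The positive tax relies on linear instruments. Given an arbitrary payment $T(d,V)$, the usage-only payment $\max_V[dz-H+T]-\max_V[dz-H]$ gives the provider the same payoff at each $d$ and costs no more, when these maxima exist. This is the argument of Laroque (2005) and Kaplow (2006). It leaves no role for a training tax, and none for a subsidy.
- **Scope.** We do not analyze outcomes at which break-even constraints bind, and Proposition 3 gives only a necessary condition.

## Appendix. Proofs

### Proof of Lemma 1

At the stationary point $(d,H)$, write $\mu=-d\,W'(d)$ and $\nu=HZ'(H)$. Stationarity gives $W+Z=\mu$ and $uH=d\,\nu$. Hence $\nu>0$, and the value is $d(\mu-\nu)>0$.

Consider any other point $(de^\ell,He^v)$. By concavity, its value divided by $d$ is at most

$$e^\ell(\mu-\mu\ell+\nu v)-\nu e^v\;\le\;(\mu-\nu)\,e^\ell(1-\ell)\;\le\;\mu-\nu .$$

The first inequality uses $e^v\ge e^\ell(1+v-\ell)$ and is strict unless $v=\ell$. The second is strict unless $\ell=0$. ∎

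### Proof of Lemma 2

A firm that deviates to volume $\hat V$ and sells $\hat d>0$ has margin

$$\lambda\,[h(d)-P(d)+P(\hat d)]+\kappa\,[f(\hat V)-f(V)].\tag{8}$$

Let $r=p_F+c'(V)$, which is positive by (1). Convexity of $c$ gives

$$p_F\hat V+c(\hat V)\ge r\hat V-[Vc'(V)-c(V)],$$

with equality at $\hat V=V$. Deviation profit is therefore at most $\hat d$ times (8), minus $r\hat V$, plus the constant $Vc'(V)-c(V)$.

Without the constant, this bound has the form in Lemma 1, because $P$ and $f$ are concave in logarithms. By (1) it is stationary at $(d,V)$, where its value is $d(\lambda h-\kappa b)>0$. So no deviation with positive sales is profitable. Selling nothing or staying out earns at most $Vc'(V)-c(V)$, which is less than (3). ∎

### Proof of Proposition 1

**Sufficiency.** Index the situations before and after the policy by 0 and 1. Let

$$\psi(d,V)=\Pi_1-\Pi_0=(\lambda_0-\lambda_1)\,d\,h(d)+(\kappa_1-\kappa_0)\,d\,b(V).$$

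In both parts, $(\kappa_1-\kappa_0)b$ is nondecreasing in $V$, and $\psi$ is convex in $d$. We claim that

$$\partial_d\psi(d_j,V_j)>0\qquad(j=0,1).\tag{9}$$

In part b this is immediate. In part a with simultaneous timing, (E2) gives

$$(\kappa_0-\kappa_1)\,b(V_j)<(\lambda_0-\lambda_1)\,h(d_j),$$

and $h\le M$. Under QML's timing, (2) gives

$$\frac{\kappa_0-\kappa_1}{\lambda_0-\lambda_1}=\frac{1}{(1+\lambda_0)(1+\lambda_1)}+\frac{3(1+2\theta_q)}{(3-\lambda_0)(3-\lambda_1)}\le\frac32\,\frac{\kappa_j}{\lambda_j}.$$

Then (9) follows from (E2), because linear demand has $M=2h$.

*Step 1: $V_1\ge V_0$.* Suppose that $V_1<V_0$. If $d_1<d_0$, then (9) and convexity give

$$\psi(d_1,V_1)<\psi(d_0,V_1)\le\psi(d_0,V_0).$$

But optimality of both pairs requires $\psi(d_1,V_1)\ge\psi(d_0,V_0)$. Hence $d_1\ge d_0$.

Let $\zeta_j=z_j(V_0)-z_j(V_1)$, so that $\zeta_1\ge\zeta_0$. Optimality gives

$$d_0\zeta_0\ge H(V_0)-H(V_1)\ge d_1\zeta_1 .$$

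The middle term is positive, so $\zeta_0>0$ and both inequalities are equalities. Thus $(d_0,V_1)$ also maximizes $\Pi_0$. The first-order condition in $d$ at both maximizers gives $z_0(V_1)=-R_0'(d_0)=z_0(V_0)$. This contradicts $\zeta_0>0$.

*Step 2: $d_1>d_0$.* Since $H(V_1)\ge H(V_0)$, optimality of $V_1$ implies $z_1(V_1)\ge z_1(V_0)$. Therefore

$$\partial_d\Pi_1(d_0,V_1)\ge\partial_d\Pi_1(d_0,V_0)=\partial_d\psi(d_0,V_0)>0 .$$

By (5), $\Pi_1$ is concave in $d$, so $d_1>d_0$.

**Necessity.** We build a market in which the provider is indifferent between two volumes, and the policy tips it toward the lower one.

*Step 1: parameters.* Choose $V_-<V_+$ with $\Delta b=b(V_+)-b(V_-)$ positive in part a and negative in part b. Define $\Delta f$ and $\Delta z$ likewise. Choose $k=1+\theta_q>1$, with $k\,\Delta b>\Delta f$ in part a.

We have $z'=f'\,[1+\kappa+\kappa Vf''/f']$, and $Vf''/f'$ is bounded. So we can take $\lambda$ small enough that $\kappa<1$ and $z'\ge f'/2$ for all nearby parameters. Write $\phi=f'(V_+)$, and set

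$$c(V)=\varepsilon V^2,\qquad \varepsilon=\frac{\kappa\phi}{32V_+},\qquad P(d)=2(1+\lambda)L-z(V_-)-Ld,$$

with $L$ large. These functions stay fixed when $\theta_p$ or $\theta_q$ is later perturbed.

Given $V$, the provider's best usage and its profit before training cost are

$$d(V)=\Big[1+\frac{z(V)-z(V_-)}{2(1+\lambda)L}\Big]^+,\qquad \Gamma(V)=(1+\lambda)L\,d(V)^2 .$$

Let $\tilde\Gamma=\Gamma-2\varepsilon V^2$. On $[V_-,V_+]$ we have $\tilde\Gamma'\ge\phi/2-\phi/8>0$. For $V<V_-$,

$$\Gamma(V_-)-\Gamma(V)\ge\min\{L,\;\phi\,(V_--V)/4\}.\tag{10}$$

Thus $\tilde\Gamma(V)<\tilde\Gamma(V_-)$ for all $V<V_-$ when $L$ is large.

Choose a continuous nondecreasing $C$ that vanishes on $(0,V_-]$ and grows at least cubically. Let it equal $\tilde\Gamma-\tilde\Gamma(V_-)$ at $V_+$ and exceed that function elsewhere on $(V_-,\infty)$. The provider's profit $\tilde\Gamma-C$ is then maximized exactly at $V_-$ and $V_+$. The maximum is positive, and $d(V_-)<d(V_+)$.

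*Step 2: perturbation.* For nearby parameters, maximizers stay in a compact subset of $(0,\infty)$. Large $V$ is excluded because $\Gamma$ grows at most quadratically. Values $V\le V_-/2$ are excluded because $\Gamma$ is nondecreasing and (10) gives $\Gamma(V_-/2)<\tilde\Gamma(V_-)$. Hence maximizers exist and lie near $V_-$ or $V_+$.

By the envelope theorem, the two local maximum values have derivative $\lambda^2d\,(Ld-kb)$ in $\theta_p$ and $\lambda\,d\,b$ in $\theta_q$, evaluated at $V_\pm$. As $L\to\infty$, the derivative at $V_+$ minus that at $V_-$ tends to

$$\lambda^2\Big(\frac{\Delta z}{1+\lambda}-k\,\Delta b\Big)=\lambda^2\,\frac{\Delta f-k\,\Delta b}{1+\lambda}<0\ \text{ in part a},\qquad \lambda\,\Delta b<0\ \text{ in part b}.$$

So the provider chooses a volume near $V_+$ just below the base parameter, and a volume near $V_-$ just above it. Usage and consumer surplus fall.

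*Step 3: these outcomes are equilibria.* Condition (E2) holds for large $L$, so firms prefer not to stay out. Consider a deviation to $\hat V$, and let $e=f(\hat V)-f(V)$. By (8), the best gross profit is $\lambda[(2Ld+ke)^+]^2/(4L)$. Using (1) and concavity of $f$, the gain from deviating is at most

$$\frac{\lambda k^2e^2}{4L}-\varepsilon(\hat V-V)^2 .$$

The price $p_F$ is positive and bounded independently of $L$. Fix $\delta\in(0,V_-/2)$, independently of $L$, such that $p_F\delta+\varepsilon\delta^2<\varepsilon(V-\delta)^2/2$.

For $\hat V\ge\delta$ we have $|e|\le f'(\delta)\,|\hat V-V|$. The gain is then at most $-\varepsilon(\hat V-V)^2/2$ when $L$ is large. Moving from $\delta$ to a smaller volume does not raise gross profit and saves at most $p_F\delta+\varepsilon\delta^2$, so that gain is also negative. Thus (E3) holds. ∎

### Proof of Lemma 3

Since $B$ is positive and nonincreasing, $H/B(H)$ increases strictly from $0$ to $\infty$. So (6) has exactly one solution, and

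$$\frac{\partial\ln H}{\partial\ln d}=\frac1{1+\beta},\qquad \frac{\partial\ln H}{\partial\tau}=-\frac1{(1-\tau)(1+\beta)}.\tag{11}$$

Equations (6) are the provider's first-order conditions. By (5), its profit at a solution is $d\,(m-B)$. The stated conditions are therefore necessary.

Conversely, apply Lemma 1 with $W=P-\lambda h+s$. This function is concave in $\ln d$ because $-d\,W'=m$ is nondecreasing. We obtain (E1) and uniqueness, and Lemma 2 gives (E3).

By (11), raising $d$ or lowering $\tau$ raises $H$. This weakly lowers $B$ and $b$, and does not lower $m$ or $h$, so the break-even conditions are preserved. They are strict inequalities and hold at $(d_0,0)$. The last claim follows. ∎

### Proof of Proposition 2

Regard $s$ and $O=d\,(s-\tau B)$ as functions of $(d,\tau)$. Differentiating with (5), (6) and (11) gives

$$\frac{\partial O}{\partial\tau}=\frac{d\,B\,(\tau-\beta)}{(1-\tau)(1+\beta)},\tag{12}$$

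$$\frac{\partial (O/d)}{\partial\ln d}=m+d\,m'-\frac{(1-\tau\beta)B}{1+\beta}.\tag{13}$$

At admissible points with $\tau\ge0$, the right side of (13) is at least $m-B+d\,m'$, which is positive.

**Part a.** The policy has usage $d\ge d_0$, so every rate $\tau\le0$ is admissible at $d$. By (12), $O$ is strictly decreasing in $\tau$ on $(-\infty,0]$. At $\tau=0$ we have $O/d=s$. This vanishes at $d_0$ and increases in $d$ by (13), so $s\ge0$.

**Part b.** The admissible interval is open, so (12) vanishes at any minimizer. For constant $\beta$, (12) has the sign of $\tau-\beta$, which gives the remaining claims.

**Part c.** By (12), $O(d_0,\tau)<O(d_0,0)=0$. By (13), $O/d$ is strictly increasing on the interval of admissible $d$.

For $d\ge d_0$ the ratio $B/m$ is nonincreasing. So (13) is at least $\eta\,m\ge\eta\,h$ for some constant $\eta>0$. Moreover,

$$\int_{d_0}^{d}\frac{h(y)}{y}\,\mathrm dy=P(d_0)-P(d)\to\infty\quad\text{as }d\to\bar d .$$

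Thus $O$ has exactly one zero, and it lies above $d_0$.

For constant $\beta$, let $d_\beta\ge d_0$ be the zero at $\tau=\beta$. Any policy with usage $d>d_\beta$ costs at least $O(d,\beta)>0$, by part b and (13).

**Part d.** Revealed preference shows that a pure compute subsidy weakly raises $H$. The second equation in (6), with $s=0$, then gives $d\ge d_0$. Equality would leave $H$ unchanged and contradict the first equation, so $d>d_0$.

By part a, the outlay exceeds $d\,s(d,0)$. By (13), $s(d,0)>m(d)-m(d_0)$. If $P$ has slope $-L$, then $m=(1+\lambda)Ld$, and

$$O>(1+\lambda)L\,d\,(d-d_0)>(1+\lambda)\,[S(d)-S(d_0)].\qquad∎$$

**The three-quarters condition.** For a power law, $B=(1-\kappa a)\,b/\gamma\le b$. Under either timing $\kappa\ge\lambda$, so $\kappa b<\lambda h$ implies $B<h\le m$. At usage $d_0$, the rate $\tau=\beta$ multiplies $b$ by $(1-\beta)^{-\beta/(1+\beta)}\le2^{1/3}<4/3$. Both break-even conditions therefore hold if initially $\kappa b\le\tfrac34\lambda h$.

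### Proof of Proposition 3

Let $(y,H)$ be the equilibrium. Its first-order conditions give $G_l=H_l/(1-\tau_l)>0$. For $\hat H$ near $H$, define a policy by

$$\hat s_i=s_i+Z_i(H)-Z_i(\hat H),\qquad 1-\hat\tau_l=\frac{\hat H_l}{G_l(\hat H)} .$$

The first-order conditions in $y$ involve training only through $Z_i+s_i$, which is unchanged. The conditions in $\hat H$ hold by construction. By regularity, $(y,\hat H)$ is an equilibrium, and consumers' payoffs are unchanged.

Up to constants, the outlay is $-G-\sum_k(G_k-\hat H_k)$ and providers' profits are $-\sum_kG_k$. The regulator's objective is thus a constant plus

$$G(\hat H)+(1-\omega)\sum_kG_k(\hat H)-\sum_k\hat H_k .$$

The Hessian of $G$ in logarithms is symmetric, so

$$\sum_k\frac{\partial G_k}{\partial\ln H_l}=\sum_k\frac{\partial G_l}{\partial\ln H_k}=-\beta_lG_l .$$

The derivative of the objective in $\ln\hat H_l$ at $H$ is therefore

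$$G_l-(1-\omega)\beta_lG_l-(1-\tau_l)G_l=G_l\,[\tau_l-(1-\omega)\beta_l].$$

If it is nonzero, a small change in $\hat H_l$ strictly raises the objective. ∎

### Proof of Proposition 4

Let $c_F$ and $c_V$ be the unit costs, and let $r=p_F+c_V>0$. Describe firm $i$'s choices by its margin $\mu_i=p_i-p_I$ and its spending $E_i=rV_i$. Its profit is $\mu_id_i-E_i$.

Add $b\ln r$ to all prices and qualities. They become $\mu_i+w$ and $\alpha_i+b\ln E_i$, where $w=p_I+b\ln r$. The downstream game thus depends only on $w$. Let $Q$ and $E$ be total usage and spending in its continuation equilibrium. The provider earns

$$(w-b\ln r+s)\,Q+E-\frac{(c_F+c_V)E}{(1-\tau)\,r}.$$

Substituting $\hat r=(1-\tau)r$ turns this into its profit at $(w,\hat r)$ under the policy $(s+b\ln(1-\tau),0)$. Assigning the same continuation equilibria to corresponding prices replicates the equilibrium and all private payoffs.

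Following the usual convention, the continuation equilibrium is selected as a function of the game, and hence of $w$ alone. The first-order condition in $r$ then says that the tax-inclusive training bill equals $bQ$. So the original outlay is $(s-\tau b)Q$. It exceeds the new outlay by $bQ\,[-\tau-\ln(1-\tau)]>0$. ∎

### Proof of Proposition 5

At $(d_0,V_0)$, the provider's new payoff has right derivative $s>0$ in $d$. Its maximum therefore strictly rises, and any maximizer has $d_1>d_0$.

If $V_1<V_0$, optimality before and after the policy gives

$$d_0\,[z(V_0)-z(V_1)]\ge H(V_0)-H(V_1)\ge d_1\,[z(V_0)-z(V_1)].$$

This is impossible, because the middle term is positive and $d_1>d_0$. Hence $V_1\ge V_0$.

It follows that $\lambda h-\kappa b$ does not fall. So (E2) holds, Lemma 2 gives (E3), and the firms' profit (3) strictly rises. Finally, $s\le\lambda h(d_0)<h(d_0)$ gives

$$S(d_1)-S(d_0)\ge h(d_0)(d_1-d_0)>s\,(d_1-d_0).\qquad∎$$

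### Proof of Proposition 6

Revealed preference gives $(C-\tilde C)(V_1)\ge(C-\tilde C)(V_0)$, so $V_1\ge V_0$. Training cost is increasing, so optimality of $V_1$ implies $z(V_1)\ge z(V_0)$. Since $R'(d)=-z(V)$ at both optima and $R'$ is strictly decreasing, $d_1\ge d_0$.

As in the previous proof, (E2) and (E3) hold and (3) does not fall. The provider's profit does not fall because $\tilde C\le C$. ∎
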